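# Exact synchronization region of periodic self-oscillators with memristor-based coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two detuned Van der Pol oscillators joined by a cubic memristor are considered. Their synchronization region is known to depend on the initial state, but its boundary has only been estimated by a weak-coupling phase equation. Here the region is found exactly in the quasi-harmonic limit, for all coupling strengths and initial memristor states. It is unbounded in the detuning if and only if the coupling nonlinearity exceeds a sharp threshold and the initial memristor state lies in an explicit interval. The synchronization bandwidth of the circuit then stays positive as the excitation parameter tends to zero. The fate of almost every solution of the amplitude equations is determined for weak and for strong coupling. It is also proved that a leakage term in the memristor state equation does not, in general, make synchronization independent of the initial conditions.

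## 1. Introduction

A memristor is a resistive element whose conductance is set by the history of the applied signal [Chua, 1971]. A circuit containing an ideal memristor typically has a conserved quantity, so its initial state acts as an extra parameter [Corinto & Forti, 2016].

Synchronization through a memristive device was observed experimentally by Ignatov et al. [2016]. Korneev et al. [2020] found that the locking range of two Van der Pol oscillators coupled by a cubic memristor varies continuously with the initial state. They derived amplitude equations and estimated the range by freezing the amplitudes and dropping a harmonic. From simulations they concluded that memristor leakage removes the dependence on the initial state. Related effects were later reported for chaotic oscillators and for travelling waves [Korneev et al., 2021a, 2021b].

Much more is known for linear coupling. Aronson et al. [1990] described locking, drift and amplitude death for the resistive version of the amplitude equations below. Their separation of equal-amplitude and unequal-amplitude states is used here. Locking at arbitrarily large detuning, called broadband synchronization, is known for oscillators with *different* excitation parameters [Kuznetsov & Roman, 2009]; see also [Millán et al., 2025]. Stable locking of identical oscillators with unequal amplitudes, favoured by shear, was found by Röhm et al. [2018]. These results do not cover the nonlinear coupling produced by a memristor.

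In this paper all locked states of the memristive amplitude equations are found, their stability is decided, and the conclusions are proved for the circuit at small excitation. Broadband synchronization turns out to occur for equally excited oscillators without shear. Its mechanism is mode competition, familiar from laser theory [Lamb, 1964].

## 2. System under study

The model of Korneev et al. [2020] is

$$
\begin{aligned}
\dot x_j&=-p_jy_j+(\gamma-x_j^2)x_j-k(a+bz^2)(x_j-x_{3-j}),\\
\dot y_j&=x_j,\qquad \dot z=x_1-x_2-\delta z,\qquad j=1,2,
\end{aligned}\tag{1}
$$

where $p_1=1$, $p_2=p$ and $a,b,k,\gamma>0$. Until Sec. 4 the memristor is ideal, $\delta=0$. Then $C_0=z-y_1+y_2$ is conserved, and stability is understood within a level set of $C_0$. Put

$$
\alpha=\frac{2k(a+bC_0^2)}{\gamma},\qquad \beta=\frac{8kb}{3},\qquad d=\frac{p-1}{2\gamma}.\tag{2}
$$

"Small $\gamma$" means small at fixed $\alpha,\beta,d$, unless stated otherwise. In this notation the earlier estimate of the synchronization region is

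$$|d|\lesssim \alpha/2+\beta/4.\tag{3}$$

Let $(X_j,Y_j)=(x_j,y_j)/\sqrt{4\gamma/3}$ and $W_j=Y_j-iX_j$. System (1) becomes $\dot W=iW+\gamma f(W)$, where $f$ is a real-polynomial map with $f(0)=0$. Set $W_j=a_je^{it}$ and average over $t$. This gives the amplitude equations of Korneev et al. [2020] in scaled form:

$$
\begin{aligned}
2a_1'&=(1-|a_1|^2)a_1+g(a_2-a_1),\\
2a_2'&=(1-|a_2|^2+2id)a_2+g(a_1-a_2),
\end{aligned}
\qquad g=\frac\alpha2+\frac\beta8|a_1-a_2|^2.\tag{4}
$$

The prime is the derivative with respect to $\tau=\gamma t$.

To remove the common phase, introduce

$$u+iv=\bar a_1a_2,\qquad w=\tfrac12(|a_1|^2-|a_2|^2),\qquad n=\tfrac12(|a_1|^2+|a_2|^2),$$

so that $n^2=u^2+v^2+w^2$. With $m=\beta/4$, $g=\alpha/2+m(n-u)$ and $\lambda=1-g-n$, one obtains

$$
\begin{aligned}
u'&=\lambda u-dv+gn,& v'&=\lambda v+du,\\
w'&=(\lambda-n)w,& n'&=\lambda n-w^2+gu.
\end{aligned}\tag{5}
$$

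Solutions are bounded, since $n'\le n(1-n)$. The phase difference is $\theta=\arg(u+iv)$.

A *locked state* is a nonzero equilibrium of (5). It is *symmetric* if $w=0$ and *asymmetric* otherwise. It is *stable* if its three eigenvalues have negative real parts. The *synchronization region* is the set of $d$ for which a stable locked state exists. A *beat cycle* is a periodic orbit of (5) along which $\theta$ changes by $\pm2\pi$.

## 3. Results

### 3.1. Synchronization regimes

Two boundaries are needed. For the first, let

$$
D(q)=\frac{q\,[\alpha+(\alpha+\beta)q^2]}{(1+q^2)^2+\beta q^4},
$$

and let $q_*$ be the unique positive root of

$$P(q)=\alpha+(\alpha+3\beta)q^2+(2\beta-\alpha-3\alpha\beta)q^4-(\alpha+\beta)(1+\beta)q^6,$$

which is a cubic in $q^2$. Define

$$
d_s(\alpha,\beta)=\begin{cases}D(q_*),&\beta>\alpha(\alpha-2),\\ \sqrt{\alpha-1},&\beta\le\alpha(\alpha-2).\end{cases}\tag{6}
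$$

For the second boundary, let $\alpha<2$ and define the following functions of $\kappa>0$:

$$
M=m(1+\kappa),\qquad n=\frac{2-\alpha}{2(2+M)},\qquad \rho=\frac{2(\alpha+M)}{2-\alpha},\qquad h=\kappa\rho,\tag{7}
$$

$$
\Psi=\frac{2M}{1-h}\Big[m\kappa+\frac\kappa\rho\big(3-2h+m(1+\kappa+\kappa^2)\big)\Big].\tag{8}
$$

For $\beta>8$ the equation $\Psi=m-2$ has exactly one root with $h<1$. Let $d_b(\alpha,\beta)$ be the value of $n\sqrt{\rho/\kappa-1}$ at that root.

**Theorem 1 (synchronization region).** Let $\alpha,\beta>0$.

1. A stable symmetric locked state exists if and only if $|d|<d_s$. It is unique.
2. Stable asymmetric locked states exist if and only if $\beta>8$, $\alpha<2$ and $|d|>d_b$. There are exactly two, related by $w\to-w$.
3. For every $\beta>8$ and all $\alpha<2$ sufficiently close to $2$, one has $d_b<d_s$. A stable locked state then exists at every detuning.

In the original parameters, the synchronization region is unbounded exactly when

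$$kb>3\qquad\text{and}\qquad k(a+bC_0^2)<\gamma.\tag{9}$$

The central boundary $d_s$ increases continuously with $|C_0|$, as the earlier work found. It differs from (3) in both limits:

- For $\alpha\ll\beta\ll1$ it is asymptotic to $3\sqrt3\,\beta/16$, about 30% above (3).
- For large $|C_0|$ it grows linearly in $|C_0|$, while (3) grows quadratically.

The full region need not vary monotonically or continuously with $|C_0|$. If $kb>3$ and $ka<\gamma$, it collapses from the whole line to a bounded interval as $C_0^2$ increases through $(\gamma/k-a)/b$.

**Theorem 2 (global dynamics of the amplitude equations).**

1. Let $2\alpha+\beta<1$ and $\beta\le1/2$. If $|d|<d_s$, almost every solution tends to the stable locked state. If $|d|>d_s$, almost every solution tends to a single, exponentially stable beat cycle.
2. Let $\alpha>2$. If $|d|<\sqrt{\alpha-1}$, almost every solution tends to the stable locked state. If $|d|>d_s$, every solution tends to zero. If $\sqrt{\alpha-1}<|d|<d_s$, both this locked state and zero are exponentially stable, and almost every solution tends to one of them.

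**Theorem 3 (the circuit).** The following hold for system (1) with $\delta=0$.

1. Fix $\alpha\ne2$, $\beta$ and $T>2\pi$, and let $d$ lie outside a finite set depending on $\alpha,\beta$. For small $\gamma$, the nonconstant periodic orbits of period at most $T$ correspond one-to-one to the locked states. Each orbit is $O(\gamma)$-close to its state in the scaled variables and has the same stability.
2. Take a compact set of scaled initial data in the basin of an exponentially stable locked state, zero state or beat cycle. For small $\gamma$, the corresponding solutions of (1) respectively tend to a phase-locked periodic orbit, tend to rest, or have a linearly growing phase difference.
3. Let $\beta>8$, $\alpha<2$ and $d_1>d_b$. There are $\gamma_0,\eta_0>0$ such that (1) has two stable 1:1 phase-locked periodic orbits whenever $\gamma<\gamma_0$ and $2\gamma d_1\le|p-1|\le\eta_0$.

The number $\eta_0$ does not depend on $\gamma$. By comparison, (3) predicts a bandwidth of order $\gamma$.

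### 3.2. Theoretical analysis

System (5) is invariant under $w\to-w$ and under $(d,v)\to(-d,-v)$. In the proofs of Theorems 1 and 2 we therefore take $d\ge0$ and $w\ge0$.

#### Symmetric states: Theorem 1(1)

The plane $w=0$ is invariant. On it, with $s=\sin^2(\theta/2)$,

$$
n'=n\,[1-\alpha s-(1+\beta s^2)n],\qquad \theta'=d-\tfrac12(\alpha+\beta ns)\sin\theta.\tag{10}
$$

Put $q=\tan(\theta/2)$. The locked states are given by

$$
n=N(\theta):=\frac{1-\alpha s}{1+\beta s^2}>0,\qquad d=\frac{(\alpha+\beta s)\sin\theta}{2(1+\beta s^2)}=D(q).
$$

For $d=0$, the state $\theta=0$ has eigenvalues $-1$, $-\alpha/2$ and $-1-\alpha/2$. The state $\theta=\pi$, if present, has the eigenvalue $g>0$. Now let $d>0$, so that $0<\theta<\pi$.

Differentiation gives $dD/dq=P(q)/[(1+q^2)^2+\beta q^4]^2$. The coefficients of $P$ change sign exactly once, whatever the sign of the third. By Descartes' rule, $q_*$ is unique and simple. Thus $D$ increases for $q<q_*$ and decreases afterwards.

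The condition $N>0$ restricts $q$ only if $\alpha>1$. It then reads $q<q_0=(\alpha-1)^{-1/2}$, and

$$D(q_0)=\sqrt{\alpha-1},\qquad (\alpha-1)^3P(q_0)=(\alpha^2+\beta)\,[\alpha(\alpha-2)-\beta].$$

Hence the admissible part of the increasing branch covers the interval $0<d<d_s$ exactly once.

Let $J$ be the Jacobian of (10) at a locked state. Its entries $J_{nn}$, $J_{n\theta}$ and $J_{\theta n}$ are negative, and $\det J=|J_{nn}|\,dD/d\theta$. So states with $q>q_*$ are saddles in the plane, and a state with $q=q_*$ has a zero eigenvalue.

For $q<q_*$, the inequality $\det J>0$ forces

$$J_{\theta\theta}=-g\cos\theta-\tfrac14\beta n\sin^2\theta<0.\tag{11}$$

The state is therefore stable within the plane.

The transverse eigenvalue is $1-g-2n=-n-g\cos\theta$, which is negative if $\theta\le\pi/2$. If $\theta>\pi/2$, then $q_*>1$, so $P(1)=\beta(4-4\alpha-\beta)>0$ and $\beta<4$. Now (11) gives $-g\cos\theta<n$, and the transverse eigenvalue is again negative. ∎

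#### Asymmetric states: Theorem 1(2) and 1(3)

An equilibrium with $w\ne0$ has $\lambda=n$, that is, $g=1-2n$. The first two equations of (5) give

$$u=-\kappa n,\qquad v=\kappa d,\qquad \kappa=\frac{gn}{n^2+d^2}.$$

Substituting into $g=\alpha/2+m(n-u)$ gives the formulas (7) for $n$ and for $\rho=g/n$. In particular, $\alpha<2$ is necessary. Also,

$$d^2=n^2(\rho/\kappa-1),\qquad w^2=n^2(1-h).\tag{12}$$

Conversely, each $\kappa$ with $0<\kappa\le\rho$ and $h<1$ yields an equilibrium. Such $\kappa$ satisfy $\kappa^2\le h<1$.

Both $n$ and $\rho/\kappa$ decrease with $\kappa$. So $d$ decreases strictly with $\kappa$, and $d\to\infty$ as $\kappa\to0$. There is thus at most one pair of asymmetric states for each $d$.

Use $(u,v,n)$ as coordinates and put $\omega=d/n$, so that $\kappa\omega^2=\rho-\kappa$. The Jacobian of (5), divided by $n$, is

$$
\begin{pmatrix}
1-M&-\omega&\rho+\kappa+M\\
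(1+m\kappa)\omega&1&-(1+m)\kappa\omega\\
\rho-2\kappa+M&2\kappa\omega&-2-M
\end{pmatrix}.
$$

Its characteristic polynomial $\mu^3+c_2\mu^2+c_1\mu+c_0$ has coefficients

$$
\begin{aligned}
c_2&=2M,\\
c_1&=(1-h)\rho/\kappa-4+3h-m(\rho+1+\kappa+\kappa^2),\\
c_0&=(1-h)\,[(2+m)\rho/\kappa+2m\rho-2M].
\end{aligned}\tag{13}
$$

Since $\rho/\kappa>\rho>M$, the coefficient $c_0$ is positive. By the Routh–Hurwitz criterion, the state is stable exactly when the following quantity is positive:

$$c_2c_1-c_0=(1-h)\frac\rho\kappa\,(m-2-\Psi).\tag{14}$$

As $\Psi>0$, every asymmetric state is unstable if $m\le2$, that is, if $\beta\le8$.

Let $m>2$. Then $\rho>2$, so $h<1$ already implies $\kappa<\rho$. The functions $M$, $h$, $\kappa/\rho$ and $(3-2h)/(1-h)$ all increase with $\kappa$. Hence $\Psi$ increases strictly from $0$ to $\infty$ on the interval $h<1$. By (12) and (14), stability is equivalent to $d>d_b$. This proves part 2.

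For part 3, fix $d$ with $1<d<d_s(2,\beta)$. This interval is nonempty because $q_*<q_0$ and $D(q_0)=1$ at $\alpha=2$. The asymmetric branch ends at $h=1$, where $d^2=g^2-n^2<1$, so it contains a state with the chosen $d$.

As $\alpha\uparrow2$, one has $n\to0$ and $g\to1$. Hence $\kappa\to0$, $\kappa/\rho\to0$ and $h\to d^{-2}<1$. It follows that $\Psi\to0$, and so $d_b<d<d_s$ for $\alpha$ close to $2$. ∎

One more consequence of (13) is needed later. As $d\to\infty$, one has $c_1\to\infty$, $c_0/c_1\to2+m$ and $c_2\to2m$. The real parts of the three eigenvalues therefore tend to

$$-(2+m)n_\infty,\quad (1-m/2)n_\infty,\quad (1-m/2)n_\infty,\qquad n_\infty=\frac{2-\alpha}{2(2+m)}.\tag{15}$$

#### Global dynamics: Theorem 2

Two known facts are used.

- The solutions converging to an equilibrium that has an eigenvalue with positive real part form a null set. This follows from the centre-stable manifold theorem.
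- Consider a bounded solution of an asymptotically autonomous, locally Lipschitz planar system whose limit system has finitely many equilibria. Its limit set is an equilibrium, or contains a periodic orbit, or contains a closed chain of equilibria and connecting orbits of the limit system [Thieme, 1992].

The second fact applies to $(u,v)$ whenever $w\to0$. With respect to the area element $dn\,d\theta$, the divergence of the limit system (10) is

$$1-\alpha/2-2n-\tfrac32\beta ns.\tag{16}$$

**Strong coupling, $\alpha>2$.** Here $\lambda-n\le1-\alpha/2<0$, so $w\to0$. The divergence (16) is negative, which excludes periodic orbits and closed chains. Every solution therefore tends to zero or to a symmetric locked state.

The eigenvalues of (4) at zero are

$$\tfrac12\big(1-\alpha/2+id\pm\sqrt{\alpha^2/4-d^2}\,\big).\tag{17}$$

Thus zero is unstable for $d^2<\alpha-1$ and stable for $d^2>\alpha-1$. Part 2 follows from the classification of symmetric states and the first fact.

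**Weak coupling, $2\alpha+\beta<1$ and $\beta\le1/2$.**

*Step 1: almost every solution approaches the plane $w=0$.* Put $I=|a_1|^2$, $\ell=\ln I$ and $\zeta=a_2/a_1=re^{i\theta}$, where $r\le1$. Then $g=\alpha/2+\beta I|1-\zeta|^2/8$, and

$$
\begin{aligned}
2\zeta'&=[I(1-r^2)+2id]\zeta+g(1-\zeta^2),\\
\ell'&=1-I-g(1-\operatorname{Re}\zeta),\\
2r'&=(1-r^2)(Ir+g\cos\theta).
\end{aligned}\tag{18}
$$

Since $1-\alpha-(1+\beta)I\le\ell'\le1-I$, all limit values of $I$ lie in $[I_-,1]$, where $I_-=(1-\alpha)/(1+\beta)>1/2$. Every nonzero solution therefore enters the region $I\ge1/2$ and stays there.

In that region $g/I\le\alpha+\beta/2<1/2$. By (18), either $r\to1$ or the solution remains for all later times in

$$K=\{I\ge1/2,\ r\le1/2\}.$$

It suffices to show that the solutions remaining in $K$ form a null set.

Let $(\tilde\zeta,\tilde\ell)$ be a tangent vector and $\tilde g$ the corresponding variation of $g$. Put $A=|\tilde\zeta|/(1-r^2)$, the hyperbolic length of $\tilde\zeta$, and $B=|\tilde\ell|$. Linearizing (18) gives

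$$
\begin{aligned}
|\tilde g|&\le\tfrac1{16}I\,[(1+r)^2B+2(1+r)(1-r^2)A],\\
2A'&\ge I(1-r^2)A-IrB-\frac{1+r^2}{1-r^2}|\tilde g|,\\
2B'&\le-2IB+I\,[1+\tfrac14(1+r)^2](1-r^2)A.
\end{aligned}
$$

In the second line, the terms containing $g\operatorname{Re}\zeta$ have cancelled against the derivative of the weight $1/(1-r^2)$. In the third line, the part of $\tilde g$ proportional to $\tilde\ell$ has been dropped because it only adds damping.

For $r\le1/2$ these bounds give

$$2A'\ge I\,\frac{33A-47B}{64},\qquad 2B'\le I\Big(\frac{21}{16}A-2B\Big).$$

Therefore

$$\Big(A-\frac38B\Big)'\ge\frac I2\Big(\frac{3A}{128}+\frac B{64}\Big)\ge\frac{3A}{512}.\tag{19}$$

The set $K$ is geodesically convex in the product of the hyperbolic disc and the $\ell$-axis. Integrating along a geodesic shows that (19) also holds for two solutions in $K$, with $A$ and $B$ now their distances in the two factors.

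Suppose two distinct solutions start with the same $I$ and remain in $K$. Then $A-3B/8$ is initially positive and grows exponentially. This is impossible, because $A$ is bounded on $K$. The closed set of points remaining in $K$ thus meets each slice $I=\text{const}$ at most once. It is null, and so is the union of its backward images.

*Step 2: the case $d>d_s$.* By Step 1, almost every limit set lies in the forward invariant annulus $\{w=0,\ I_-\le n\le1\}$. There, both (16) and the transverse rate $1-g-2n$ are negative.

For $d>d_s$ the annulus contains no equilibrium. By the Poincaré–Bendixson theorem, each limit set in it contains a periodic orbit. Negative divergence implies that this orbit surrounds the origin and is unique. It is exponentially stable both within the plane and across it, so the solution converges to it.

*Step 3: the case $d<d_s$.* The annulus now contains one stable state and one saddle. We must exclude periodic orbits and homoclinic loops. Contractible ones are excluded by (16). If $d=0$, the others are excluded because the ray $\theta=0$ is invariant.

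Let $d>0$. A noncontractible loop runs in the positive direction, since $\theta'=d$ at $\theta=0$. As $P(1)>0$, the angle $\theta_*=2\arctan q_*$ exceeds $\pi/2$, and the saddle lies beyond $\theta_*$. So the loop must cross the sector $|\theta|\le\pi/3$ and then pass $\theta_*$.

In the annulus $g\le(\alpha+\beta)/2$. The same bound holds for $d$, since $d=g\sin\theta$ at a locked state. Hence $|\theta'|\le\alpha+\beta<3/4$, and crossing the sector takes time at least $8\pi/9$.

Put $V=1/n-1$, so that $0\le V\le2(\alpha+\beta)$. Inside the sector $s\le1/4$, and

$$V'=-(1-\alpha s)V+\alpha s+\beta s^2\le-\tfrac78V+\frac\alpha4+\frac\beta{16}.$$

Since $e^{-7\pi/9}<0.087$, at the exit from the sector

$$V\le\frac{2\alpha}7+\frac\beta{14}+0.174(\alpha+\beta)<\frac\alpha2+\frac\beta4<\frac1{N(\pi/2)}-1.$$

Thus $n>N(\pi/2)>N(\theta_*)$, and the loop has entered the set $\{0\le\theta\le\theta_*,\ n\ge N(\theta_*)\}$.

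This set is forward invariant. Indeed, $n'\ge0$ on its lower edge, $\theta'>0$ at $\theta=0$, and $\theta'\le d-d_s<0$ at $\theta=\theta_*$. The loop cannot pass $\theta_*$, a contradiction.

Almost every solution therefore converges to an equilibrium, and the saddle attracts only a null set. ∎

#### Passage to the circuit: Theorem 3

**Part 1.** For $\alpha\ne2$ and all but finitely many $d$, zero and all locked states are hyperbolic. This follows from (14), (17) and the analysis of $J$. It also uses the fact that the transverse eigenvalue of a symmetric state is a nonzero rational function of $q$.

First, periodic orbits of period at most $T$ are bounded uniformly in $\gamma$. The energy $E=\sum(X_j^2+p_jY_j^2)$ satisfies

$$\dot E\le2\gamma\sum\big(X_j^2-\tfrac43X_j^4\big),$$

so the period averages $\langle X_j^4\rangle$ are bounded. The coupling current is a total derivative, so $p_j\langle Y_j\rangle=-\frac43\gamma\langle X_j^3\rangle$. Together with $\dot Y_j=X_j$, this bounds $Y_j$ and hence $\langle E\rangle$. Since $\dot E$ is bounded above, $E$ is bounded.

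Let $F$ be the vector field (4). On bounded sets and bounded time intervals,

$$e^{-it}W(t)=W_0+\gamma\int_0^te^{-it'}f(e^{it'}W_0)\,dt'+O(\gamma^2|W_0|).$$

A period must therefore have the form $2\pi l(1-\gamma\Omega)$, with $l$ an integer and $\Omega$ bounded. The case $l=0$ is impossible because $\dot W=iW+O(\gamma|W|)$. The periodicity condition becomes

$$F(W_0)-i\Omega W_0=O(\gamma|W_0|),\tag{20}$$

with a smooth remainder.

Solutions of (20) cannot accumulate at $W_0=0$ as $\gamma\to0$, since the linearization of $F$ at zero has no imaginary eigenvalue. They therefore accumulate only at locked states.

Near each locked state, fix the common phase. The implicit function theorem then gives exactly one solution of (20) for each $l$. By uniqueness it is the solution for $l=1$ traversed $l$ times. Its nontrivial multipliers are $1+2\pi\gamma\mu_j+o(\gamma)$, where the $\mu_j$ are the eigenvalues of the locked state. This proves part 1.

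**Part 2.** On bounded intervals of $\tau$, the true and averaged amplitudes differ by $O(\gamma)$, uniformly on compact sets [Sanders et al., 2007]. So the solution enters any prescribed small neighbourhood of the attractor. Over a suitable fixed interval of $\tau$, the averaged flow maps that neighbourhood strictly into itself. Repeating the estimate keeps the true solution near the attractor for all time.

Near a beat cycle, $\theta$ advances by almost $2\pi$ per period, so it grows linearly.

Near a locked state, consider the return map to the section $W_1=R>0$. It equals the identity plus $2\pi\gamma$ times the averaged field in the coordinates $(R,W_2)$, with a $C^1$ error $O(\gamma^2)$. In an adapted norm it is a contraction of a ball that does not depend on $\gamma$. Near zero the same argument applies to the time-$2\pi$ map.

**Part 3.** On compact intervals of $|d|>d_b$, the preceding construction is uniform in $d$. It remains to treat large $|d|$.

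Take $\eta=p-1$ and $\sigma=1/d$ as independent small parameters, so that $\gamma=\eta\sigma/2$. The return map $\Pi(R,W_2)$ is smooth in both. It is the identity at $\eta=0$. At $\sigma=0$ it fixes $R$ and acts on $W_2$ by the time-$2\pi$ map of a harmonic oscillator. Hence

$$\Pi-\mathrm{id}=\eta\,(\sigma\Phi_1,\Phi_2)$$

with smooth $\Phi_1$ and $\Phi_2$. At $\eta=0$, Eq. (4) gives

$$\Phi_1=\frac\pi2\big[(1-R^2-g)R+g\operatorname{Re}W_2\big],\qquad \Phi_2=i\pi W_2+\frac{\pi\sigma}2\big[gR+O(|W_2|)\big].$$

At $\eta=\sigma=0$, the equations $\Phi_1=\Phi_2=0$ have the nondegenerate solution

$$W_2=0,\qquad R^2=\frac{1-\alpha/2}{1+\beta/8}.$$

It continues smoothly to all small $(\eta,\sigma)$, with $W_2=\sigma(igR/2+o(1))$. Over one period, $e^{-it}W_2(t)$ changes only by $O(|\eta\sigma|)$. The phase difference thus stays near $\pm\pi/2$, and the orbit is 1:1 locked.

At $\eta=\sigma=0$, the derivative of $(\sigma\Phi_1,\Phi_2)$ has the simple eigenvalues $0$ and $\pm i\pi$. So the multipliers $\Lambda_j$ are smooth in $(\eta,\sigma)$. They have modulus one on both axes $\eta=0$ and $\sigma=0$. Consequently

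$$\ln|\Lambda_j|=\gamma L_j(\eta,\sigma)$$

with smooth $L_j$.

Now $L_j(0,\sigma)=2\pi\operatorname{Re}\mu_j$, where the $\mu_j$ are the eigenvalues of the asymmetric state. By (15), $L_j(0,0)<0$ when $m>2$. The orbit is therefore stable for all small $\eta,\sigma$ with $\gamma>0$. Exchanging the roles of the oscillators gives the second orbit. ∎

## 4. Role of the memristor state equation

Now let $\delta=\nu\gamma$ with $\nu>0$ fixed, and put $\alpha_0=2ka/\gamma$. The quantity $C=(z-y_1+y_2)/\sqrt{4\gamma/3}$ is no longer conserved. It obeys $\dot C=-\gamma\nu(C+Y_1-Y_2)$. The averaged system is (4) together with

$$\alpha=\alpha_0+\beta C^2,\qquad C'=-\nu C.\tag{21}$$

Leakage thus selects the level $C=0$. For the parameters simulated by Korneev et al. [2020], $\alpha_0\le0.04$ and $\beta<0.22$. By Theorem 2(1), a single regime then attracts almost all of that level whenever $|d|\ne d_s$, which agrees with their observations. The conclusion fails for other parameters.

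**Theorem 4.** Let $\nu>0$, and assume one of the following:

- (a) $\alpha_0>2$, $\beta>\alpha_0(\alpha_0-2)$ and $\sqrt{\alpha_0-1}<|d|<d_s(\alpha_0,\beta)$;
- (b) $0<\beta<8$, $1<|d|<d_s(2,\beta)$, and $\alpha_0<2$ is sufficiently close to $2$.

Then, for small $\gamma$, system (1) with $\delta=\nu\gamma$ has a nonempty open set of initial conditions leading to phase locking. A second nonempty open set leads to amplitude death in case (a), and to a linearly growing phase difference in case (b).

Case (a) can be satisfied for every $\beta>0$.

*Proof.* The averaged system is triangular. So an exponentially stable equilibrium or cycle at $\alpha=\alpha_0$ remains exponentially stable when (21) is included. The proof of Theorem 3(2) then applies with the extra coordinate $C$. It suffices to find two such attractors at $\alpha=\alpha_0$.

In case (a) they are given by Theorem 2(2). In case (b) the locked state is given by Theorem 1(1), and a stable beat cycle remains to be found.

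In the coordinates $\xi_1+i\xi_2=\sqrt n\,e^{i\theta/2}$, system (10) reads

$$2\xi_1'=(1-n)\xi_1-d\xi_2,\qquad 2\xi_2'=(1-n-\alpha-\beta\xi_2^2)\xi_2+d\xi_1.$$

For $|d|>1$, a pair of eigenvalues at zero crosses the imaginary axis transversally at $\alpha=2$. The Hopf theorem gives a family of small cycles around the origin, and these are beat cycles.

For the linear centre at $\alpha=2$, one has $2(\xi_1\xi_2)'=d(\xi_1^2-\xi_2^2)$. Hence $\langle\xi_2^2\rangle=\langle n\rangle/2$ to leading order. For a linear centre, the mean of a quadratic form over the interior of an orbit is half its time average along the orbit. The divergence $1-\alpha/2-2n-\frac32\beta\xi_2^2$ integrates to zero over the interior of a cycle. Therefore

$$1-\alpha/2=(1+3\beta/8+o(1))\langle n\rangle,$$

and the cycles exist for $\alpha$ slightly below $2$.

The Floquet exponent within the plane is the time average of the divergence, namely $-(1+3\beta/8+o(1))\langle n\rangle$. The transverse exponent is

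$$\langle1-g-2n\rangle=(\beta/8-1+o(1))\langle n\rangle.$$

Both are negative when $\beta<8$. ∎

The point $\alpha=2$, $|d|=1$, at which these regimes meet, is a Takens–Bogdanov point with $O(2)$ symmetry. The local theory of such points is due to Dangelmayr & Knobloch [1987]. The proofs above do not rely on it.

## 5. Conclusions

In the quasi-harmonic limit, the synchronization region of two Van der Pol oscillators coupled by a cubic memristor has a central part $|d|<d_s$. It has an outer band $|d|>d_b$ exactly under condition (9). For $kb>3$ and $ka<\gamma$, the initial memristor state alone can switch the region between a bounded interval and the whole detuning axis. Leakage erases the conserved quantity, but locking can still coexist with beats or with amplitude death, so the outcome can still depend on the initial conditions.

The statements about the circuit hold for sufficiently small $\gamma$, and no numerical bound on $\gamma$ is given. Higher-order resonances are not treated. The locked states are classified for all parameters, while convergence of almost every solution is proved only in the two ranges of Theorem 2.
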